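\documentclass[reqno, 12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\fd}{\mathfrak d}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[The determinant on conic surfaces with excised disks]{A convergent expansion and sharp bounds for the determinant on conic surfaces with excised disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_\epsilon$ be obtained from a closed conic surface by cutting out disks around some of the cone points. Sher studied $\log\det\Delta_{M_\epsilon}$ up to $o(1)$ as the disks shrink at a common rate. We give an expansion to all orders, which converges for all admissible choices of independent radii. The remainder after the leading terms is nonpositive, and it satisfies a bound of optimal order with an absolute constant. We give two applications. The first is a joint expansion in the radii and the cone angles, which Sher proposed as a problem. The second is an asymptotic formula, including the constant factor, for the supremum of the determinant over surfaces of area $A\to\infty$ in Khuri's moduli space of flat bordered surfaces, for every positive genus and every number of boundary components.
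\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed, connected, oriented surface of genus $p$ and area $V$, smooth except for finitely many flat conical points. Fix points $P_1,\dots,P_k$, $k\geq1$, with disjoint open neighborhoods $U_i$ on which
\[g=dr^2+\alpha_i^2r^2d\theta^2,\qquad 0\le r<r_i,\quad \theta\in\mathbb R/2\pi\mathbb Z.\]
Given $\epsilon=(\epsilon_1,\dots,\epsilon_k)$ with $0<\epsilon_i<r_i$, the set $D_i=\{r<\epsilon_i\}\subset U_i$ is a copy of the cone $C_{\alpha_i,\epsilon_i}$ of angle $2\pi\alpha_i$ and radius $\epsilon_i$. Put
\[D=\bigcup_iD_i,\qquad M_\epsilon=M\setminus D,\qquad \Gamma_i=\partial D_i,\qquad q_i=(\epsilon_i/r_i)^{1/\alpha_i}.\]
All Laplacians are nonnegative, with Dirichlet conditions on boundaries and the Friedrichs extension at cone points. Zero eigenvalues are omitted from determinants.

The interaction between the holes is described by a finite matrix. Let $\mathbb R^k_0=\{c\in\mathbb R^k:\sum c_i=0\}$. For $c\in\mathbb R_0^k$ there is a harmonic function $h_c$ on $M\setminus\{P_1,\dots,P_k\}$, bounded near the other cone points and unique up to a constant, such that $h_c=-\frac{c_i}{\alpha_i}\log r+a_i(c)+o(1)$ at $P_i$ for some numbers $a_i(c)$. Define
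\[W_\epsilon(c,c')=\sum_{i=1}^kc_i'\Big(a_i(c)+\frac{c_i}{\alpha_i}\log\frac1{\epsilon_i}\Big),\qquad
T(\epsilon)=\det\big(W_\epsilon(e_i-e_k,e_j-e_k)\big)_{i,j<k}.\]
Thus $T$ is a polynomial of degree $k-1$ in the quantities $\log(1/\epsilon_i)$, and $T=1$ when $k=1$. We will see that $W_\epsilon$ is symmetric and positive definite. Our main result is as follows.

\begin{theorem}\label{main}
For all $\epsilon$ with $0<\epsilon_i<r_i$,
\begin{equation}\label{mainformula}
\begin{split}
\log\det\Delta_{M_\epsilon}={}&\sum_{i=1}^k\frac16\Big(\alpha_i+\frac1{\alpha_i}\Big)\log\epsilon_i+\log\frac{2T(\epsilon)}{\pi^{k-1}}\\
&+\log\frac{\det\Delta_M}{V}-\sum_{i=1}^k\log\det\Delta_{C_{\alpha_i,1}}+E(\epsilon),
\end{split}
\end{equation}
where
\begin{equation}\label{universal}
-\frac{\pi^2}{3}\sum_{i=1}^k\frac{q_i^2}{1-q_i^2}\leq2\sum_{i=1}^k\sum_{l=1}^\infty\log(1-q_i^{2l})\leq E(\epsilon)\leq0.
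\end{equation}
Moreover, there are functions $F_I$, independent of $\epsilon$ and holomorphic on the whole open unit polydisk in $\mathbb C^k$, such that
\begin{equation}\label{series}
T(\epsilon)e^{E(\epsilon)}=\sum_{I\subsetneq\{1,\dots,k\}}F_I(q_1^2,\dots,q_k^2)\prod_{i\in I}\log\frac1{\epsilon_i}.
\end{equation}
\end{theorem}

The right side of (\ref{series}) is the determinant of the matrix (\ref{gram}) below, whose entries are given by Taylor coefficients of the Green's function. Every term of the expansion can therefore be computed from the jets of the Green's function at the $P_i$.

The leading part of $E$ has a geometric description. Let $\lambda_i$ equal $\alpha_i^{-1}\log(\epsilon_i/r)$ on $D_i$ and zero elsewhere, and let $u_c=h_c-\sum c_i\lambda_i$. Choose $L^2(M)$-orthonormal bases $\omega_1,\dots,\omega_{2p}$ of the real harmonic one-forms on the Riemann surface $M$, and $\xi_1,\dots,\xi_{k-1}$ of $\{du_c:c\in\mathbb R_0^k\}$. Set
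\[S(\epsilon)=\sum_{a=1}^{2p}\int_D|\omega_a|^2+2\sum_{b=1}^{k-1}\int_D|\xi_b|^2.\]

\begin{theorem}\label{error}
With $q=\max q_i$, we have
\[0\leq-E(\epsilon)-S(\epsilon)\leq\frac1{1-q^2}\sum_{i=1}^k\frac{q_i^4}{1-q_i^4}.\]
\end{theorem}

When $p\geq1$ the $\omega_a$ have no common zero, so $S$ is comparable to $\sum q_i^2$ as $\epsilon\to0$. The order of the bound (\ref{universal}) is therefore optimal on every surface of positive genus.

These results strengthen Theorems 1 and 2 of Sher \cite{sh}, which build on work of Wentworth \cite{w} for one smooth point. In \cite{sh} the surface is fixed, $r_i=3/2$, the radii are $\epsilon_i=b_i\varepsilon$ with $b_i$ fixed, and the error is $o(1)$. For $k=1$ and $\epsilon_1\leq2^{-\alpha_1}$ the error is bounded there by $6\epsilon_1^{1/\alpha_1}$; in the same range (\ref{universal}) gives $5\epsilon_1^{2/\alpha_1}$. For $\epsilon_i=b_i\varepsilon$ we have
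\[\log T=(k-1)\log\log\frac1\varepsilon+\log\frac{\alpha_1+\dots+\alpha_k}{\alpha_1\cdots\alpha_k}+O\Big(\frac1{\log(1/\varepsilon)}\Big).\]
So for $k\geq2$, formula (\ref{mainformula}) also corrects Theorem 1 as stated in the arXiv version of \cite{sh}, which has a different constant term and an additional $(k-1)\log\varepsilon$. The latter comes from using the product of the lengths of the $\Gamma_i$ in the gluing formula in place of their sum.

\subsection{Relation to the moduli space of flat metrics}
Osgood, Phillips, and Sarnak used the determinant to prove compactness of isospectral sets of closed surfaces and of plane domains \cite{ops1,ops2,ops3}. A central step is that $-\log\det\Delta$ is proper on a moduli space of uniform metrics. For $p,n\geq1$, the corresponding space $\mathcal M_{p,n}$ consists of the flat surfaces of genus $p$ with $n$ boundary circles of geodesic curvature $-1$. Their boundary length is $2\pi N$, where
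\[N=2p+n-2.\]
Khuri \cite{kh} showed that properness fails on $\mathcal M_{p,n}$. She cut small disks from a fixed closed flat conic surface and rescaled the result, and Sher's theorem describes the determinant along these families. Kim \cite{kim} showed that properness is restored if one fixes the area instead of the boundary length. For $\Sigma\in\mathcal M_{p,n}$ of large area $A$, this says that $\det\Delta_\Sigma=o(A^{N/6})$.

Sher suggested in \cite[\S1.1]{sh} that a joint expansion in the radii and the angles, allowing $\alpha_i\to0$, would lead to a better picture of the determinant on $\mathcal M_{p,n}$. Since (\ref{universal}) is uniform, we obtain such an expansion by combining it with Kalvin's singular Polyakov formula \cite{ka}.

Suppose that $M$ is flat, that $p\geq1$, and that the excised points $P_1,\dots,P_n$ include all the cone points. Put $\beta_i=\alpha_i-1$, so that $\sum\alpha_i=N$ and $\sum\beta_i=2p-2$. Let $g_0$ be the conformal metric of constant curvature and area one, with Laplacian $\Delta_0$ and distance $d_0$. Let $G$ be its Green's function of mean zero, normalized by $\Delta_0G(\cdot,y)=2\pi(\delta_y-1)$. Then for some constant $m$,
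\begin{equation}\label{phi}
g=e^{2\phi}g_0,\qquad\phi=m-\sum_j\beta_jG(\cdot,P_j).
\end{equation}
Conversely, (\ref{phi}) defines a flat conic metric for any $m$ and any positive $\alpha_i$ with sum $N$. Write $G_{ij}=G(P_i,P_j)$ for $i\neq j$ and $G_{ii}=\lim_{x\to P_i}(G(x,P_i)+\log d_0(x,P_i))$. With $\mathbb D$ the Euclidean unit disk, put
\[L_i=\frac1{\alpha_i}\Big(m-\sum_jG_{ij}\beta_j-\log(\alpha_i\epsilon_i)\Big),\qquad\kappa=p-1-n\log\det\Delta_{\mathbb D}.\]

\begin{proposition}\label{joint}
The form $W_\epsilon$ is the restriction of $(G_{ij}+L_i\delta_{ij})$ to $\mathbb R^n_0$, and
\begin{align*}
\log\det\Delta_{M_\epsilon}={}&\frac16\sum_{i=1}^n\big(\beta_iL_i+(\alpha_i+1)\log(\alpha_i\epsilon_i)\big)+\frac{p-1}3m\\
&+\log\frac{2T}{\pi^{n-1}}+\log\det\Delta_0+\kappa+O\Big(\sum_{i=1}^ne^{-2L_i}\Big)
\end{align*}
as $\min L_i\to\infty$. The error is uniform in $m$ and in all positive $\alpha_i$ with sum $N$, as long as the marked conformal structure stays in a compact set.
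\end{proposition}

In fact Theorem \ref{main} applies to all of $\mathcal M_{p,n}$, because every $\Sigma\in\mathcal M_{p,n}$ can be capped off with cones of radius one. Since $E\leq0$ without any smallness assumption, we can find how large the determinant can be, with no restriction on how the conformal structure degenerates. Let $\mathcal F_{p,n}$ be the set of closed flat surfaces of genus $p$ and area one with $n$ marked points, each of cone angle $2\pi N/n$, and no other singularities.

\begin{theorem}\label{moduli}
Let $p,n\geq1$. The determinant attains a maximum $\mathsf D_{p,n}$ on $\mathcal F_{p,n}$, and as $A\to\infty$,
\begin{equation}\label{sup}
\sup_{\substack{\Sigma\in\mathcal M_{p,n}\\ \operatorname{area}\Sigma=A}}\det\Delta_\Sigma\ \sim\ 
\frac{2n\,\mathsf D_{p,n}}{(\det\Delta_{C_{N/n,1}})^n}\;A^{\frac{N^2-n^2}{12N}}\Big(\frac{n\log A}{2\pi N}\Big)^{n-1}.
\end{equation}
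Suppose in addition that $p\geq2$, and take a sequence in $\mathcal M_{p,n}$ with $A\to\infty$ whose determinants are at least a fixed positive multiple of the right side of (\ref{sup}). After capping off and rescaling to area one, a subsequence converges to an element of $\mathcal F_{p,n}$, in the sense that the marked conformal structures and the cone angles converge.
\end{theorem}

The lower bound in (\ref{sup}) comes from Khuri's families with equal angles, whose order of growth appears in \cite[Proposition 3]{sh}. The new content is the matching upper bound over the whole moduli space and the description of the nearly extremal surfaces.

\subsection{Examples}
Take first $p=n=1$. Every $\Sigma\in\mathcal M_{1,1}$ is a flat torus, of some modulus $\tau$ and area $V$, with a unit disk removed. By \cite{ops1}, $\det\Delta_M/V=\operatorname{Im}\tau\,|\eta(\tau)|^4$, and this is largest at $\tau=e^{i\pi/3}$. Since $S=2\pi/V$, Theorems \ref{main} and \ref{error} give
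\[\det\Delta_\Sigma\leq\frac{2\operatorname{Im}\tau\,|\eta(\tau)|^4}{\det\Delta_{\mathbb D}}\,e^{-2\pi/V}<\frac{\sqrt3\,|\eta(e^{i\pi/3})|^4}{\det\Delta_{\mathbb D}}.\]
Large hexagonal tori approach this constant. It is therefore the exact supremum of the determinant on $\mathcal M_{1,1}$, and it is not attained. For $p=1$ and any $n$ we have $\mathsf D_{1,n}=\frac{\sqrt3}2|\eta(e^{i\pi/3})|^4$, so (\ref{sup}) is completely explicit.

Next let $n\geq2$. Fix the marked conformal structure, the constant $m$, and sufficiently small radii. Let $\alpha_1\to0$ while the other angles have positive limits. Then Proposition \ref{joint} gives $\log\det\Delta_{M_\epsilon}\sim-\frac1{6\alpha_1}\log\frac1{\alpha_1}$.

Finally, as a check on the constants for $k\geq 2$, let $M$ be a rotationally symmetric sphere with both poles excised, so that $M_\epsilon$ is conformal to $S^1\times[0,h]$. Then $T=h$ and $e^E=\prod_l(1-e^{-2lh})^2$. After a conformal change of metric, (\ref{mainformula}) becomes the classical value $\frac h\pi e^{-h/6}\prod_l(1-e^{-2lh})^2$ for the determinant of the flat cylinder.

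\subsection{Organization}
As in \cite{sh,w}, we begin in Section 2 with the gluing formula of Burghelea, Friedlander, and Kappeler, which reduces the problem to the Neumann jump operator. In Section 3 we work with the inverse of that operator, which is an energy form, and prove Theorems \ref{main} and \ref{error}. The two estimates we need are versions of classical facts, namely the Grunsky inequalities and Schiffer's formula for the Bergman kernel; see \cite{ss}. For multiply connected plane domains, Luo \cite{luo} has recently related zeta determinants to a Grunsky determinant, up to a constant depending on the moduli. Section 4 proves Proposition \ref{joint} and Theorem \ref{moduli}. The upper bound there adapts the use of Jensen's inequality in \cite{ops1}, and relies on Wolpert's estimate \cite{wo} for degenerating hyperbolic surfaces.

\section{The gluing formula}

Let $\Gamma=\bigcup\Gamma_i$. The length of $\Gamma_i$ is $\ell_i=2\pi\alpha_i\epsilon_i$, and we put $\ell=\sum\ell_i$. The Neumann jump operator $R_\epsilon$ on $L^2(\Gamma,ds)$ is the sum of the nonnegative Dirichlet-to-Neumann operators of $M_\epsilon$ and $D$. Its kernel consists of the constants, and it differs from $2\sqrt{-\partial_s^2}$ by a smoothing operator.

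\begin{proposition}[\cite{bfk,lmp,ka}]\label{bfk}
We have
\[\frac{\det\Delta_M}V=\det\Delta_{M_\epsilon}\cdot\prod_{i=1}^k\det\Delta_{C_{\alpha_i,\epsilon_i}}\cdot\frac{\det R_\epsilon}{\ell}.\]
\end{proposition}

In \cite{bfk} this identity carries a further factor, whose logarithm is the integral over $\Gamma$ of a density determined locally by the metric. We recall why the factor is one. By locality we may replace $M$ by a smooth rotationally symmetric sphere containing a collar of one circle $\Gamma_i$. The nonzero eigenvalues of the jump operator are then $4\pi l/\ell_i$, $l\geq1$, each double, so its determinant is $\ell_i/2$. By the Polyakov--Alvarez formulas, the quotient of $\det\Delta/V$ by the two Dirichlet determinants is conformally invariant. For the round sphere and its equator, this quotient is $\frac1{4\pi}$ times the regularized product $\prod_{l\geq1}l(l+1)=2\pi$. It thus equals $1/2$, as required.

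Spreafico \cite{sp} showed that the zeta function of $C_{\alpha,1}$ takes the value $\frac1{12}(\alpha+\frac1\alpha)$ at zero. Hence by scaling,
\begin{equation}\label{conescale}
\log\det\Delta_{C_{\alpha_i,\epsilon_i}}=\log\det\Delta_{C_{\alpha_i,1}}-\frac16\Big(\alpha_i+\frac1{\alpha_i}\Big)\log\epsilon_i.
\end{equation}
It follows from Proposition \ref{bfk} that (\ref{mainformula}) is equivalent to
\begin{equation}\label{reduced}
\frac{\det R_\epsilon}\ell=\frac{\pi^{k-1}}{2T(\epsilon)e^{E(\epsilon)}}.
\end{equation}

\section{The inverse of the Neumann jump operator}

\subsection{Computation of $R_\epsilon^{-1}$}
The conformal structure of $M$ extends over the cone points, and so do harmonic functions in the Friedrichs domain. The coordinate $z_i=(r/r_i)^{1/\alpha_i}e^{i\theta}$ maps $U_i$ conformally onto the unit disk, and $D_i$ onto $\{|z_i|<q_i\}$. We regard $\Delta u$ as a measure, so that it is conformally invariant, and write
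\[\cD(u,u')=\frac1{2\pi}\int_M\langle du,du'\rangle,\qquad\cD(u)=\cD(u,u).\]
In this section $g_0$ is any smooth conformal metric of area one, and $G$ is its Green's function, normalized as above.

Let $\sigma,\sigma'$ be smooth signed measures on $\Gamma$ of total mass zero. The potential $u_\sigma=\int G(\cdot,y)\,d\sigma(y)$ solves $\Delta u_\sigma=2\pi\sigma$. The energy
\[\cE(\sigma,\sigma')=\iint G\,d\sigma\,d\sigma'=\cD(u_\sigma,u_{\sigma'})\]
is positive definite, and it satisfies
\begin{equation}\label{dirichlet}
\cE(\sigma,\sigma)=\max_{u\in H^1(M)}\Big(2\int u\,d\sigma-\cD(u)\Big).
\end{equation}
If $f$ has mean zero on $\Gamma$, then $R_\epsilon(u_{f\,ds}|_\Gamma)=2\pi f$. Therefore, on functions of mean zero,
\begin{equation}\label{inverse}
\langle R_\epsilon^{-1}f,f'\rangle=\frac1{2\pi}\cE(f\,ds,f'\,ds).
\end{equation}

We now choose a basis. Let $\mu_i$ be the measure $d\theta/2\pi$ on $\Gamma_i$, and let $\mu_c=\sum c_i\mu_i$. Since $\Delta\lambda_i=2\pi(\delta_{P_i}-\mu_i)$, we have $\Delta u_c=2\pi\mu_c$. The mean value property then gives $\cE(\mu_c,\mu_{c'})=W_\epsilon(c,c')$. In particular $W_\epsilon$ is symmetric and positive definite. We identify it with its matrix in the basis $e_i-e_k$, $i<k$.

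For the other modes, let $\nu$ stand for a triple consisting of an index $i$, an integer $l\geq1$, and a choice of $e_\nu(\theta)=\cos l\theta$ or $\sin l\theta$. Put
\[\sigma_\nu=\frac{\sqrt l}\pi e_\nu\,d\theta\ \text{ on }\Gamma_i,\qquad
\varphi_\nu=\frac{|z_i|^l}{\sqrt l}e_\nu\ \text{ on }U_i,\qquad q_\nu=q_i^l,\]
with $\varphi_\nu=0$ on the other $U_j$. Let $Q$ be the diagonal operator with entries $q_\nu$. Direct calculation gives
\begin{equation}\label{orth}
\int\varphi_\nu\,d\sigma_{\nu'}=q_\nu\delta_{\nu\nu'},\qquad\int_D\langle d\varphi_\nu,d\varphi_{\nu'}\rangle=\pi q_\nu^2\delta_{\nu\nu'}.
\end{equation}

\begin{lemma}\label{gramlemma}
The matrix of $\cE$ on the measures $\mu_i-\mu_k$ ($i<k$) and $\sigma_\nu$ is
\begin{equation}\label{gram}
J_\epsilon=\begin{pmatrix}W_\epsilon&v^TQ\\Qv&I+QHQ\end{pmatrix},
\end{equation}
where $v$ and $H$ do not depend on $\epsilon$. For each $b\in(0,1)$, their entries satisfy $|v_\nu|\leq C_bb^{-l}$ and $|H_{\nu\nu'}|\leq C_bb^{-l-l'}$.
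\end{lemma}

\begin{proof}
On $U_i$, expand the harmonic function $h_c+c_i\log|z_i|$ as a constant plus $\sum v_\nu(c)\varphi_\nu$. By (\ref{orth}), $\cE(\mu_c,\sigma_\nu)=\int h_c\,d\sigma_\nu=q_\nu v_\nu(c)$.

Next choose a point $y_0$ outside $U=\bigcup U_i$. For $x\in U_i$ and $y\in U_j$, set
\[H(x,y)=G(x,y)+\delta_{ij}\log|z_i(x)-z_i(y)|-G(x,y_0)-G(y,y_0).\]
This function is smooth on $U\times U$ and harmonic in each variable. On each $U_i\times U_j$ it therefore equals $\sum H_{\nu\nu'}\varphi_\nu(x)\varphi_{\nu'}(y)$ plus functions of one variable. Functions of one variable do not contribute to $\cE(\sigma_\nu,\sigma_{\nu'})$. The logarithm contributes $\delta_{\nu\nu'}$, because $-\log|e^{i\theta}-e^{i\theta'}|=\sum_l l^{-1}\cos l(\theta-\theta')$. This proves (\ref{gram}). The bounds on the entries are Cauchy's estimates on the circles $|z_i|=b$.
\end{proof}

In particular $J_\epsilon-I$ is trace class, so $J_\epsilon$ has a Fredholm determinant.

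\begin{proposition}\label{detR}
We have $\det R_\epsilon/\ell=\pi^{k-1}/(2\det J_\epsilon)$.
\end{proposition}

\begin{proof}
Split the functions of mean zero on $\Gamma$ as $\mathcal C\oplus L_0^2$. Here $\mathcal C$ consists of the locally constant ones, and $L_0^2$ is spanned by the $e_\nu$. Let $R_0$ be the identity on $\mathcal C$ and multiplication by $4\pi l/\ell_i$ on $e_\nu$. Then $\det R_0=\prod(\ell_i/2)$. Since $R_\epsilon-R_0$ is smoothing, we may integrate the standard formula $\frac d{dt}\log\det R(t)=\Tr(R(t)^{-1}R'(t))$ along the segment from $R_0$ to $R_\epsilon$. This gives
\[\det R_\epsilon=\det R_0\big/\det\big(R_0^{1/2}R_\epsilon^{-1}R_0^{1/2}\big),\]
where the last determinant is a Fredholm determinant.

By (\ref{inverse}), the bilinear form of $R_0^{1/2}R_\epsilon^{-1}R_0^{1/2}$ is $\cE(\iota f,\iota f')$, where $\iota f=(2\pi)^{-1/2}(R_0^{1/2}f)\,ds$. The map $\iota$ sends the orthonormal basis $\sqrt{2/\ell_i}\,e_\nu$ of $L_0^2$ to the $\sigma_\nu$. It sends the basis $\sqrt{2\pi}(1_{\Gamma_i}/\ell_i-1_{\Gamma_k}/\ell_k)$ of $\mathcal C$ to the $\mu_i-\mu_k$. The latter basis has Gram determinant $(2\pi)^{k-1}\ell/\prod\ell_i$. Hence
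\[\det R_\epsilon=\prod_i\frac{\ell_i}2\cdot\frac{(2\pi)^{k-1}\ell}{\prod_i\ell_i}\cdot\frac1{\det J_\epsilon}=\frac{\pi^{k-1}\ell}{2\det J_\epsilon}.\qedhere\]
\end{proof}

\subsection{Determinant estimates}
Taking the Schur complement of $W_\epsilon$ in (\ref{gram}), we find
\[\det J_\epsilon=T(\epsilon)\det(I+K),\qquad K=QHQ-QvW_\epsilon^{-1}v^TQ.\]
The operator $K$ is self-adjoint and trace class. The following lemma, proved in the next subsection, contains everything else we need about it.

\begin{lemma}\label{key}
We have $-Q^2\leq K\leq Q^2$ and $\Tr K=-S(\epsilon)$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{main} and \ref{error}]
By Proposition \ref{detR}, formula (\ref{reduced}) holds with $E=\log\det(I+K)$. Monotonicity of the determinant and the inequality $\log(1+x)\leq x$ give
\[\log\det(I-Q^2)\leq E\leq\Tr K=-S\leq0.\]
Also, for $0<x<1$,
\[-\sum_{l\geq1}\log(1-x^l)=\sum_{j\geq1}\frac{x^j}{j(1-x^j)}\leq\frac x{1-x}\sum_{j\geq1}\frac1{j^2}.\]
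This proves (\ref{universal}).

By the lemma, $K=QYQ$ with $\|Y\|\leq1$. Hence $\Tr K^2=\Tr(YQ^2YQ^2)\leq\Tr Q^4$. For $x\geq-q^2$ we have $x-\log(1+x)\leq x^2/(2(1-q^2))$. Summing over the eigenvalues of $K$ gives
\[-S-E\leq\frac{\Tr Q^4}{2(1-q^2)},\]
which is Theorem \ref{error}.

To prove (\ref{series}), replace $\log(1/\epsilon_i)$ in $W_\epsilon$ by an independent variable $x_i$, and let $(q_1,\dots,q_k)$ range over the complex unit polydisk. By Lemma \ref{gramlemma}, $J_\epsilon-I$ is a holomorphic family of trace class operators, so $\det J_\epsilon$ is holomorphic. Replacing $q_i$ by $-q_i$ conjugates $J_\epsilon$ by a diagonal matrix of signs. The determinant is therefore a holomorphic function of the $q_i^2$. Each $x_i$ multiplies an operator of rank at most one, so the determinant is affine in each $x_i$. All these operators act in a block of size $k-1$, so the total degree in the $x_i$ is at most $k-1$.
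\end{proof}

\subsection{Proof of Lemma \ref{key}}
Let $x=(x_\nu)$ be real and finitely supported, and let $\sigma_x=\sum x_\nu\sigma_\nu$. By the definition of the Schur complement,
\begin{equation}\label{schur}
\langle(I+K)x,x\rangle=\min_{c\in\mathbb R_0^k}\cE(\sigma_x+\mu_c,\sigma_x+\mu_c).
\end{equation}
Define two functions on $U$ by
\[\chi^\pm=\sum_\nu\frac{x_\nu}{\sqrt l}\Big(\min\Big(\frac{|z_i|}{q_i},\frac{q_i}{|z_i|}\Big)^l\pm(q_i|z_i|)^l\Big)e_\nu,\]
where each term is supported on its own $U_i$. Both functions solve $\Delta\chi^\pm=2\pi\sigma_x$ in $U$. On the circles $|z_i|=1$, the function $\chi^-$ vanishes and $\chi^+$ has zero normal derivative. Writing $\cD_U$ for the part of $\cD$ coming from $U$, Green's formula gives
\[\cD_U(\chi^\pm)=\int\chi^\pm d\sigma_x=\langle(I\pm Q^2)x,x\rangle.\]
Extend $\chi^-$ by zero and use it as a test function in (\ref{dirichlet}). Since $\int\chi^-d\mu_c=0$ for every $c$, we see that (\ref{schur}) is at least $\langle(I-Q^2)x,x\rangle$. In the other direction, every $u\in H^1(M)$ satisfies
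\[2\int u\,d\sigma_x-\cD(u)\leq2\cD_U(u,\chi^+)-\cD_U(u)\leq\cD_U(\chi^+).\]
Taking $c=0$, we see that (\ref{schur}) is at most $\langle(I+Q^2)x,x\rangle$. This proves the inequalities.

We turn to the trace. By (\ref{orth}), in the coordinates $z_i$,
\[\Tr(QHQ)=\frac1\pi\int_D(\nabla_x\cdot\nabla_yH)\big|_{y=x}.\]
The orthogonal projection $\Pi=d\Delta_0^{-1}d^*$ onto exact one-forms has kernel $\frac1{2\pi}d_xd_yG$. By the Hodge decomposition, $I-\Pi-*\Pi*^{-1}$ is the projection onto harmonic forms. In a conformal coordinate the inner product on one-forms is Euclidean and $*$ is a constant rotation. Taking the traces of the $2\times2$ kernels at distinct points $x,y\in U_i$ therefore gives
\[\frac1\pi\nabla_x\cdot\nabla_yG(x,y)=-\sum_a\omega_a(x)\cdot\omega_a(y).\]
Since $\nabla_x\cdot\nabla_y\log|x-y|=0$ for $x\neq y$, we may replace $G$ by $H$ and then let $y\to x$. Thus $\Tr(QHQ)=-\sum_a\int_D|\omega_a|^2$.

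Finally, let $c^1,\dots,c^{k-1}$ be a $W_\epsilon$-orthonormal basis of $\mathbb R^k_0$. We may take $\xi_b=(2\pi)^{-1/2}du_{c^b}$. On $D$ we have $du_c=\sum v_\nu(c)\,d\varphi_\nu$, so (\ref{orth}) gives
\[\Tr(QvW_\epsilon^{-1}v^TQ)=\sum_b\sum_\nu q_\nu^2v_\nu(c^b)^2=2\sum_b\int_D|\xi_b|^2.\]
Subtracting, we obtain $\Tr K=-S$.\qed

\medskip
Orientability was used only to compute the trace. For nonorientable $M$, Theorem \ref{main} therefore still holds, with $E\leq0$ replaced by $E\leq2\sum_{i,l}\log(1+q_i^{2l})$.

\section{The determinant on moduli space}

From now on $M$ is flat, and we use the notation of Section 1.1. Put $B=2p-2$ and $\av u=\int_Mu\,dA_0$. The curvature of $g_0$ is $-2\pi B\leq0$.

\subsection{Proof of Proposition \ref{joint}}
We use the flat case of \cite[Theorem 1.1]{ka}; see also \cite{ko}. Let $g=e^{2\phi}g_*$ be a flat conic metric on a compact Riemann surface, where $g_*$ is smooth, with curvature $K_*$ and area $V_*$. In a coordinate $\zeta$ centered at the $j$th cone point, write $g=|\zeta|^{2\beta_j}e^{2\phi_j}|d\zeta|^2$ and $g_*=e^{2\psi_j}|d\zeta|^2$. If the surface is closed, then
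\[\log\frac{\det\Delta_g/V}{\det\Delta_{g_*}/V_*}=-\frac1{12\pi}\int K_*\phi\,dA_*+\sum_j\Big(\frac{\beta_j}6\Big(\frac{\phi_j(0)}{\alpha_j}-\psi_j(0)\Big)-\mathsf C(\beta_j)\Big),\]
where $\mathsf C$ is a universal function. If there is a boundary, with geodesic curvature $k_*$, one omits $V$ and $V_*$ and subtracts $\frac1{12\pi}\int(\phi\,\partial_n\phi+2k_*\phi+3\partial_n\phi)\,ds_*$ on the right.

Let $z$ be the positive multiple of $z_i$ for which $g_0=|dz|^2$ at $P_i$. By (\ref{phi}),
\[r=\alpha_i^{-1}\exp\Big(m-\sum_jG_{ij}\beta_j\Big)|z|^{\alpha_i},\]
so $\Gamma_i=\{|z|=e^{-L_i}\}$. Since $h_c=\sum c_jG(\cdot,P_j)$, the statement about $W_\epsilon$ follows.

In the coordinate $\zeta=e^{L_i}z$ we have $g=(\alpha_i\epsilon_i)^2|\zeta|^{2\beta_i}|d\zeta|^2$, and $g_0=e^{-2L_i}|d\zeta|^2$ at $P_i$. Apply Kalvin's formula to $M$ with $g_*=g_0$, and to each cone with $g_*=|d\zeta|^2$. On subtracting, the terms $\mathsf C(\beta_i)$ cancel, and we obtain
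\begin{equation}\label{flat}
\begin{split}
&\log\frac{\det\Delta_M}V-\sum_i\log\det\Delta_{C_{\alpha_i,\epsilon_i}}\\
&\qquad=\log\det\Delta_0+\kappa+\frac B6m+\frac16\sum_i\big(\beta_iL_i+(\alpha_i+1)\log(\alpha_i\epsilon_i)\big).
\end{split}
\end{equation}
This identity holds for all $\epsilon_i>0$, whether or not the cones embed in $M$.

By (\ref{mainformula}) and (\ref{conescale}), it remains to bound $E$. Choose disjoint coordinate disks of uniform size about the $P_i$, with coordinates $x$ such that $g_0=|dx|^2$ at the center. In the $i$th disk, $g$ is a constant multiple of $|x^{\alpha_i-1}f(x)|^2|dx|^2$, where $f=1+\sum_{l\geq1}f_lx^l$ is holomorphic. By (\ref{phi}) and the bound $|\beta_j|\leq N$, the function $f$ is uniformly bounded. Up to a rotation,
\[z=x\Big(1+\alpha_i\sum_{l\geq1}\frac{f_l}{l+\alpha_i}x^l\Big)^{1/\alpha_i},\]
as one checks by differentiating $z^{\alpha_i}$. Hence $\log(z/x)=O(x)$ on a disk of uniform size, uniformly for $0<\alpha_i\leq N$. It follows that $z$ is a coordinate on a disk $\{|z|<b\}$ with $b>0$ uniform. Take these disks as the $U_i$. Then $q_i=e^{-L_i}/b$, and (\ref{universal}) completes the proof.\qed

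\subsection{A global upper bound}
For a closed flat surface as above, define
\[\Phi(M)=\log\frac{\det\Delta_M}V-\sum_i\log\det\Delta_{C_{\alpha_i,1}},\qquad\Lambda=\frac12\log V,\qquad\gamma=\frac{N^2-n^2}{6N}.\]
Let $M^1$ be $M$ rescaled to area one. Rescaling lowers $m$ by $\Lambda$, so (\ref{flat}) gives
\begin{equation}\label{rescale}
\Phi(M)=\Phi(M^1)+\frac\Lambda6\sum_i\Big(\alpha_i-\frac1{\alpha_i}\Big)\leq\Phi(M^1)+\gamma\Lambda\qquad(\Lambda\geq0).
\end{equation}
Equality holds when the angles are equal.

Now let $\Sigma\in\mathcal M_{p,n}$ have area $A$ and boundary lengths $2\pi\alpha_i$. In normal coordinates, a collar of the $i$th boundary circle is the region $1\leq r<r_i$ of a cone of angle $2\pi\alpha_i$, for some $r_i>1$. So $\Sigma=M_\epsilon$ with all $\epsilon_i=1$, where $M$ is closed and flat and $V=A+\pi N$. In particular $\Lambda\geq\frac12\log\pi>0$. Since $E\leq0$,
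\begin{equation}\label{start}
\log\det\Delta_\Sigma\leq\Phi(M)+\log\frac{2T}{\pi^{n-1}}.
\end{equation}
We bound the two terms in turn. In the rest of the paper, $C$, $C_0$ and $c$ are positive constants depending only on $p$ and $n$. Let $s$ be the systole of $g_0$; note that $s\leq C$.

\begin{lemma}\label{background}
With $\Theta=Cs^{-5}$, we have
\[\log\det\Delta_0\leq C-\frac cs,\qquad\Big|G(x,y)-\log^+\frac1{d_0(x,y)}\Big|\leq\Theta.\]
\end{lemma}

\begin{proof}
For $p=1$, the first bound follows from $\det\Delta_0=\operatorname{Im}\tau|\eta(\tau)|^4$, where $\operatorname{Im}\tau=s^{-2}$ in the standard fundamental domain. For $p\geq2$ it follows from Wolpert's theorem \cite{wo}, together with the expression for the determinant through the Selberg zeta function \cite{sa}. These show that in fixed genus the hyperbolic determinant is comparable to the product of the eigenvalues in $(0,1/4)$ and of the factors $l^{-1}e^{-\pi^2/3l}$, where $l$ runs over the lengths of the short simple closed geodesics.

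For the second bound, the first nonzero eigenvalue of $\Delta_0$ is at least $cs^2$. This is explicit for tori, and for $p\geq2$ the stronger bound $cs$ holds by \cite{swy}. Let $\chi$ be a fixed cutoff supported in $[0,1/3]$ and equal to one near zero. With $d_0=d_0(\cdot,y)$, put $f=G(\cdot,y)-\chi(d_0/s)\log(s/d_0)$. Then $|\Delta_0f|\leq Cs^{-2}$ and $|\av f|\leq C$, so $\|f\|_{L^2}\leq Cs^{-4}$. The interior elliptic estimate on balls of radius $s/3$ now gives $|f|\leq Cs^{-5}$, and the claim follows.
\end{proof}

We next record some identities on the cones. Let $\rho$ be any radius for which the closed cones of radius $\rho$ about the $P_i$ are embedded and disjoint. Write $L_i(\rho)$, $\lambda_i^\rho$ and $\mu_i^\rho$ for the objects defined with all $\epsilon_i=\rho$; we omit $\rho$ when $\rho=1$.

In the coordinate $\zeta\in\mathbb D$ on the $i$th cone, $\lambda_i^\rho=\log(1/|\zeta|)$. The density of $dA_0$ in this coordinate is subharmonic, since the curvature of $g_0$ is nonpositive. Its means over circles are therefore nondecreasing. Its value at the origin is $e^{-2L_i(\rho)}$, and its integral is at most one. Since $\log(1/|\zeta|)$ is decreasing and has mean $1/2$ on $\mathbb D$, we conclude that
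\begin{equation}\label{subharm}
L_i(\rho)>0,\qquad0\leq\av{\lambda_i^\rho}\leq\tfrac12.
\end{equation}
Inside this cone, $\phi+\beta_i\lambda_i^\rho$ has Laplacian $2\pi B\,dA_0$, and its value at $P_i$ is $L_i(\rho)+\log(\alpha_i\rho)$. So Green's representation formula gives
\begin{equation}\label{mean}
\int\phi\,d\mu_i^\rho=L_i(\rho)+\log(\alpha_i\rho)-B\av{\lambda_i^\rho}.
\end{equation}
Similarly, $f_i=G(\cdot,P_i)-\lambda_i^\rho$ satisfies $\Delta f_i=2\pi(\mu_i^\rho-dA_0)$ and $f_i(P_i)=G_{ii}+L_i(\rho)$. Hence
\begin{equation}\label{selfenergy}
\cD(f_i)=\int f_i\,d\mu_i^\rho-\av{f_i}=G_{ii}+L_i(\rho)+2\av{\lambda_i^\rho}\leq L_i(\rho)+\Theta+1.
\end{equation}

Now take $\rho=1$ and put $\hat\phi=\phi+\sum\beta_i\lambda_i$. The metric $e^{2\hat\phi}g_0$ equals $g$ on $\Sigma$, and it makes $D_i$ a Euclidean disk of radius $\alpha_i$. We have
\begin{equation}\label{laphat}
\Delta\hat\phi=2\pi\Big(B\,dA_0-\sum_i\beta_i\mu_i\Big).
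\end{equation}
Pair this with $\hat\phi$, and use (\ref{mean}) and $\av{\hat\phi}=m+\sum\beta_i\av{\lambda_i}$. The result is
\[\cD(\hat\phi)=2B\av{\hat\phi}-Bm-\sum_i\beta_i(L_i+\log\alpha_i).\]
Thus (\ref{flat}) becomes
\begin{equation}\label{action}
\Phi(M)=\log\det\Delta_0+\kappa+\frac13\sum_i\log\alpha_i+\frac16\big(2B\av{\hat\phi}-\cD(\hat\phi)\big).
\end{equation}

Applying Jensen's inequality directly to $\hat\phi$ would give too large an exponent when $p\geq2$, so we first subtract a multiple of the logarithm of the distance. Let $\varrho$ be the $g$-distance to $\{P_1,\dots,P_n\}$, and set
\[\psi=\min(\log^+\varrho,\Lambda),\qquad t=\frac BN=1-\frac nN,\qquad w=\hat\phi-t\psi.\]
We measure the failure of $\Sigma$ to be extremal by
\[\fd=\frac1s+\cD(w)+\sum_i\log\frac N{\alpha_i}+t^2\big(N\Lambda-\cD(\psi)\big).\]

\begin{lemma}\label{phibound}
Each term of $\fd$ is nonnegative. Moreover,
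\[\av w\leq\frac nN\Lambda+C_0,\qquad\Phi(M)\leq\gamma\Lambda+C-c\,\fd.\]
\end{lemma}

\begin{proof}
Every point of $M$ is joined to a nearest $P_i$ by a straight segment, and the total angle at the $P_i$ is $2\pi N$. Integrating in polar coordinates along these segments, we find for every $f\geq0$ that
\begin{equation}\label{polar}
\int_Mf(\varrho)\,dA\leq2\pi N\int_0^\infty f(x)\,x\,dx.
\end{equation}
This gives $\cD(\psi)\leq N\Lambda$, and the first claim follows. It also gives
\[\av{e^{2w}}=\sum_i\pi\alpha_i^2+\int_\Sigma e^{-2t\psi}dA\leq\pi N^2+2\pi N\int_1^{e^\Lambda}x^{1-2t}dx+Ve^{-2t\Lambda}\leq Ce^{2(1-t)\Lambda}.\]
The bound on $\av w$ now follows from Jensen's inequality.

Since $\psi$ vanishes on $\Gamma$, (\ref{laphat}) shows that $\cD(\hat\phi,\psi)=B\av\psi$. Therefore
\[2B\av{\hat\phi}-\cD(\hat\phi)=2B\av w-\cD(w)+t^2\cD(\psi).\]
Note that $2Bn/N+t^2N=6\gamma$. The bound on $\Phi$ thus follows from (\ref{action}) and Lemma \ref{background}.
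\end{proof}

\begin{lemma}\label{tbound}
If $\rho$ is as above and $1\leq\rho\leq e^\Lambda$, then
\begin{equation}\label{Lbound}
L_i(\rho)\leq\frac nN(\Lambda-\log\rho)+C+\fd+\sqrt{\fd\,(L_i(\rho)+\Theta+1)}.
\end{equation}
Furthermore, $T\leq n(\max_iL_i+2\Theta)^{n-1}$.
\end{lemma}

\begin{proof}
On the circle of radius $\rho$ about $P_i$ we have $w=\phi-t\log\rho$. So by (\ref{mean}) and (\ref{subharm}),
\[\int w\,d\mu_i^\rho\geq L_i(\rho)+\frac nN\log\rho+\log\alpha_i-\frac B2.\]
On the other hand, $\int w\,d\mu_i^\rho=\av w+\cD(w,f_i)$. Now (\ref{Lbound}) follows from Lemma \ref{phibound}, the Cauchy--Schwarz inequality, and (\ref{selfenergy}).

For the second claim we may assume $n\geq2$. The basis $e_i-e_n$ has Gram determinant $n$, so $T/n$ is the determinant of $W_\epsilon$ in an orthonormal basis of $\mathbb R_0^n$. The trace in such a basis is
\[\frac{n-1}n\sum_i(G_{ii}+L_i)-\frac1n\sum_{i\neq j}G_{ij}\leq(n-1)(\max_iL_i+2\Theta).\]
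Since $W_\epsilon$ is positive definite, the arithmetic-geometric mean inequality finishes the proof.
\end{proof}

We have $\fd\geq1/s\geq c$ and $\Theta\leq C\fd^5$. Hence (\ref{Lbound}) with $\rho=1$ gives $L_i\leq C(\Lambda+\fd^5)$, and so $\log T\leq(n-1)\log\Lambda+C\log(2+\fd)$. We combine this with (\ref{start}) and Lemma \ref{phibound}. After adjusting the constants, every $\Sigma\in\mathcal M_{p,n}$ satisfies
\begin{equation}\label{global}
\log\det\Delta_\Sigma\leq\gamma\Lambda+(n-1)\log\Lambda+C-c\,\fd.
\end{equation}
In particular, the supremum in (\ref{sup}) is finite.

\subsection{Proof of Theorem \ref{moduli}}
For $\Sigma\in\mathcal M_{p,n}$, put
\[X(\Sigma)=\log\det\Delta_\Sigma-\gamma\Lambda-\log\Big(2n\Big(\frac{n\Lambda}{\pi N}\Big)^{n-1}\Big).\]
Since $\Lambda=\frac12\log A+o(1)$, we must show that $\Phi$ has a maximum on $\mathcal F_{p,n}$, and that the supremum of $X$ over surfaces of area $A$ tends to this maximum.

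For the lower bound, take any $M'\in\mathcal F_{p,n}$; this set is nonempty by (\ref{phi}). Rescale $M'$ to area $A+\pi N$ and remove the unit cones. Theorem \ref{main} and the equality case of (\ref{rescale}) show that the resulting surfaces satisfy
\begin{equation}\label{lower}
X\to\Phi(M')\qquad\text{as }A\to\infty.
\end{equation}

For the upper bound, consider any sequence in $\mathcal M_{p,n}$ along which $A\to\infty$ and $X$ is bounded below. We claim that there are a subsequence and a surface $M_\infty\in\mathcal F_{p,n}$ with
\begin{equation}\label{upper}
\limsup X\leq\Phi(M_\infty).
\end{equation}
By (\ref{global}), $\fd$ is bounded along the sequence. Lemma \ref{tbound} then gives
\begin{equation}\label{sharpL}
L_i\leq\frac nN\Lambda+O(\sqrt\Lambda),\qquad T\leq(1+o(1))\,n\Big(\frac{n\Lambda}N\Big)^{n-1}.
\end{equation}
So by (\ref{start}),
\begin{equation}\label{Xbound}
X\leq\Phi(M)-\gamma\Lambda+o(1).
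\end{equation}

Suppose first that $p=1$. Then $B=\gamma=0$, and $\sum\log\alpha_i\leq0$ because $\sum\alpha_i=n$. By (\ref{action}), $\Phi(M)\leq\log\det\Delta_0+\kappa$. Hence (\ref{upper}) holds with $M_\infty$ the hexagonal torus, with any marked points.

Now suppose that $p\geq2$, so that $t>0$. Since $\fd$ is bounded, $s$ and the $\alpha_i$ are bounded away from zero, and $N\Lambda-\cD(\psi)$ is bounded. Let $\ell_0$ be the length of the shortest nontrivial $g$-geodesic segment whose endpoints are marked points, possibly equal. Say that it starts at $P_i$. The open cones of radius $\ell_0/2$ are embedded and disjoint. Thus $\pi N\ell_0^2/4\leq V$, and $\ell_0<e^\Lambda$ because $N\geq3$.

Consider a ray from $P_i$ making an angle at most $\pi/4$ with this segment. We claim that it does not realize the distance $\varrho$ at any length $y\geq\ell_0$. If it did, the exponential map at its endpoint would immerse an open Euclidean disk of radius $y$ in $M\setminus\{P_1,\dots,P_n\}$. The segment would run along a chord of this disk of length at least $\sqrt2\,y>\ell_0$. Its far endpoint would then lie in the image of the open disk, which is impossible.

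We may therefore omit these rays from (\ref{polar}) beyond length $\ell_0$. This gives
\[N\Lambda-\cD(\psi)\geq\min\big(\tfrac14,\alpha_i\big)(\Lambda-\log\ell_0).\]
Thus $\rho=\ell_0/3$ satisfies $\log\rho=\Lambda-O(1)$, and (\ref{Lbound}) shows that every $L_j(\rho)$ is bounded.

The form $W_\epsilon$ for the radii $\rho$ is positive on $e_i-e_j$. Hence for all $i\neq j$,
\[2G_{ij}<G_{ii}+G_{jj}+L_i(\rho)+L_j(\rho)=O(1).\]
By Lemma \ref{background}, the distances $d_0(P_i,P_j)$ are bounded away from zero. Next, $L_j=L_j(\rho)+\alpha_j^{-1}\log\rho$, so (\ref{subharm}) and (\ref{sharpL}) give $\liminf\alpha_j\geq N/n$ for every $j$. Since $\sum\alpha_j=N$, it follows that $\alpha_j\to N/n$.

By Mumford's compactness theorem \cite{mu}, we may pass to a subsequence and apply diffeomorphisms so that the metrics $g_0$ converge smoothly and the $P_j$ converge to distinct points. Through (\ref{phi}), the limiting data define a surface $M_\infty\in\mathcal F_{p,n}$. This proves the last assertion of the theorem.

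Along this subsequence, $\det\Delta_0$ and the $G_{ij}$ converge. So does the constant $m$ for $M^1$, which equals $-\frac12\log\av{\exp(-2\sum\beta_jG(\cdot,P_j))}$; the integrand is uniformly bounded because the $\beta_j$ are eventually positive. Thus $\Phi(M^1)\to\Phi(M_\infty)$ by (\ref{flat}). Together with (\ref{rescale}) and (\ref{Xbound}), this proves (\ref{upper}).

To conclude, take any sequence $A_j\to\infty$, and choose $\Sigma_j$ of area $A_j$ with $X(\Sigma_j)$ within $1/j$ of the supremum for that area. By (\ref{lower}), $\liminf X(\Sigma_j)\geq\Phi(M')$ for every $M'\in\mathcal F_{p,n}$. By (\ref{upper}), $\limsup X(\Sigma_j)\leq\Phi(M_\infty)$ along a subsequence. So $M_\infty$ maximizes $\Phi$ on $\mathcal F_{p,n}$, and along the subsequence $X(\Sigma_j)$ tends to
\[\Phi(M_\infty)=\log\mathsf D_{p,n}-n\log\det\Delta_{C_{N/n,1}}.\]
Since the sequence $A_j$ was arbitrary, (\ref{sup}) follows.\qed

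\end{document}
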